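\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\d}{{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\lp}{\ell_{\rm p}}
\newcommand{\mpl}{m_{\rm p}}
\newcommand{\rh}{r_{\rm H}}
\newcommand{\psis}{\psi_{\rm S}}
\newcommand{\Pbh}{P_{\rm BH}}
\title{\bf Horizons and the maximum lifetime of quantum mechanical black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A quantum source has no sharp gravitational radius, but the horizon wave-function assigns it a probability $\Pbh$ of being a black hole. Casadio has proposed that the evolution of the source is slowed down by the factor $1-\Pbh$, and integrated this non-linear law numerically for Gaussian packets near the Planck scale. Here the law is solved for all spherical states of a free particle with finite mean energy, and the longest time a black hole can last is determined. Among all states whose energy does not exceed $M\gg\mpl$, the maximum lifetime is $\exp[(3\sqrt6/4)\,M^2/\mpl^2]$ in Planck units, up to powers of $M$, and is reached for a rest mass $3M/4$. The upper bound follows from an inequality for localisation at two nearby times, and is matched by explicit states. Systems of several free particles obey a bound with a smaller exponent.
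\end{abstract}

\section{Introduction}
\label{intro}

Confinement is a matter on which general relativity and quantum mechanics disagree. Classically, a spherical source of energy $E$ that falls within its gravitational radius\footnote{We set $c=1$ and denote the Planck length and mass by $\lp$ and $\mpl$. From Section~\ref{static} on, we also set $\lp=\mpl=1$.}
\be
\rh=2\,\lp\,\frac{E}{\mpl}
\ee
never comes out, and a distant observer sees the collapse come to a standstill. A free quantum particle, on the other hand, cannot be strictly contained in a ball if its energy is bounded from above. Nor can it remain there for any interval of time, since its energy is bounded from below~\cite{hegerfeldt}. A horizon attached to a quantum source should therefore leak, even before the Hawking effect is considered, and one would like to know how slow the leak can be.

The horizon wave-function~\cite{fuzzy} makes this question quantitative. It turns the energy spectrum of the source into a distribution for $\rh$, and so yields the probability $\Pbh$ that the source lies inside its own horizon. In Ref.~\cite{casadio}, Casadio proposed to interpolate between ordinary particles and frozen black holes by means of the equation
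\be
i\,\hbar\,\partial_t\psis=\left(1-\Pbh[\psis]\right)\hat H\,\psis\ .
\label{law}
\ee
He integrated it for Gaussian packets of mass $m\le\mpl$ over about ten Planck times, and found that $\Pbh$ drops quickly for $m<\mpl$. The same analysis is reported in the review~\cite{review}. A decay rate was estimated from static probabilities in Ref.~\cite{gup}, and the extensions of the formalism to condensates~\cite{bec}, local gravitational radii~\cite{local} and coherent states~\cite{coherent} are also static. We are not aware of any solution of Eq.~\eqref{law} for general states, or of any bound on the lifetimes it allows.

In this work we solve Eq.~\eqref{law} for a free particle, and study the mean time spent as a black hole,
\be
T=\int_0^\infty\Pbh(t)\,\d t\ .
\label{T}
\ee
Our main result is that the supremum of $T$ over all rest masses $m$, and all spherical states with energy at most $M\gg\mpl$, satisfies
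\be
\ln\frac{T_{\max}}{\lp}=\frac{3\sqrt6}{4}\,\frac{M^2}{\mpl^2}+\mathcal O\!\left(\ln\frac{M}{\mpl}\right)\ .
\label{main}
\ee
The leading term is reached for $m=3M/4$. We also find the exact exponent for each fixed ratio $5/7\le m/M<1$. Lifetimes exponential in $M^2$ have been estimated before, in the quite different setting of black-to-white hole tunnelling~\cite{spinfoam}. Here both the exponential and its coefficient are consequences of Eq.~\eqref{law}.

The problem is related to that of concentrating a band-limited function in an interval. This was solved by Slepian and Pollak, with exponential asymptotics due to Fuchs~\cite{prolate}, and Kaiser's window is known to be nearly optimal for it~\cite{kaiser}. These results concern a single instant, and we shall see that they do not give the coefficient in Eq.~\eqref{main}. What is needed is a sharp bound on localisation at two nearby times. The closest earlier results we know are the quantitative form of Hegerfeldt's theorem obtained by Finster and Paganini for compactly supported massless waves~\cite{finster}, and the two-time observability inequalities for the non-relativistic Schr\"odinger equation~\cite{wang}. Our main tool is the classical Phragm\'en-Lindel\"of estimate in a slit plane~\cite{koosis}.

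In the next Section, we recall the definition of $\Pbh$ and find how close to one it can be at a given time. Section~\ref{evo} contains the solution of Eq.~\eqref{law}, the two-time inequality, the derivation of Eq.~\eqref{main} and an extension to many particles. The limits of these results are discussed in Section~\ref{conc}.

\section{Static horizon probability}
\label{static}

We begin at a fixed time. This will also let us introduce the estimates on which the dynamical analysis rests.

\subsection{Formal definitions}

A spherical state of a spin-less particle of mass $m\ge0$ is described by $u(r)=\sqrt{4\pi}\,r\,\psis(r)$, or by its sine transform
\be
a(p)=\sqrt{\frac2\pi}\int_0^\infty u(r)\,\sin(p\,r)\,\d r\ ,
\ee
both of unit norm in $L^2(0,\infty)$. The Hamiltonian multiplies $a$ by $E=\sqrt{p^2+m^2}$, so that $p\,\d p=E\,\d E$, and the energy is distributed according to $\d\mu=|a|^2\,\d p$.

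In Ref.~\cite{casadio}, the horizon wave-function is proportional to $a/p$ evaluated at $E=\rh/2$, and is normalised with the measure $4\pi\,\rh^2\,\d\rh$. The radius $\rh=2E$ is then distributed according to
\be
\d\nu=\frac{w\,\d\mu}{\int w\,\d\mu}\ ,\qquad w=\frac Ep\ ,
\ee
where the denominator is assumed finite. Born's rule for the operator $2\hat H$ would instead give $w=1$. All our results hold for both choices. The black hole probability is $\Pbh=\int\d\nu\int_0^{2E}|u|^2\,\d r$, or
\be
1-\Pbh=\int_0^\infty W(r)\,|u(r)|^2\,\d r\ ,\qquad W(r)=\nu(2E<r)\ .
\label{W}
\ee

Let $\alpha_R=\left(\int_R^\infty|u|^2\,\d r\right)^{1/2}$ be the norm of the part of the state outside the radius $R$, and let $E_0$ be a median energy, $\mu(E\le E_0)=1/2$. Since $w$ does not increase with $E$, its average over $E\le E_0$ is at least its total average, and $\nu(E\le E_0)\ge1/2$. Thus $W\ge1/2$ for $r>2E_0$. Since also $W=0$ for $r\le2m$, we have
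\be
\tfrac12\,\alpha_{2E_0}^2\le1-\Pbh\le\alpha_{2m}^2\ .
\label{sandwich}
\ee

We say that a state has {\em energy at most $M$\/} if $a=0$ for $E>M$. We always take $M\ge4$ and set $\delta=M^{-3}$. The letter $C$ denotes numerical constants, independent of $M$, $m$ and the state. The notation $X\preceq Y$ means $X\le C\,M^C\,Y$.

\subsection{Single massive particle}
\label{single}

We shall use two standard theorems. The first is the extended maximum principle~\cite{ransford}: if a function is subharmonic and bounded above in a plane domain whose boundary contains a half-line, and its upper limit is non-positive at all finite boundary points, then it is non-positive. The second is the Paley-Wiener theorem: an odd entire function of exponential type at most $L$, which is square integrable on the real axis, is the sine transform of a function supported in $r\le L$.

For an entire function $F$, define
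\be
\|F\|_z=\left(\int_{-\delta}^{\delta}|F(z+\lambda)|^2\,\d\lambda\right)^{1/2}\ .
\ee
This is the norm of an entire function of $z$ with values in a Hilbert space, hence its logarithm is subharmonic. For $b,c>0$, let also
\be
h(z)=\rho\,\Re\sqrt{(b-z)(z+c)}\ ,
\label{h}
\ee
with the principal root. This function is continuous, vanishes on the slits $(-\infty,-c]$ and $[b,\infty)$, and is harmonic elsewhere. Moreover $h\ge\rho\,|\Im z|$. To see this, write the radicand as $d^2-\zeta^2$, with $d$ real and $\Im\zeta=\Im z$, so that
\[
2\,h^2/\rho^2=|d^2-\zeta^2|+\Re(d^2-\zeta^2)\ge|\zeta|^2-\Re\zeta^2=2\,(\Im z)^2\ .
\]
If $|F(z)|\,e^{-\rho\,|\Im z|}$ is bounded, the maximum principle can thus be applied to $\ln(\|F\|_z/\epsilon)-h$, and gives
\be
\|F\|_z\le\epsilon\ \ \text{on the slits}
\quad\Rightarrow\quad
\|F\|_z\le\epsilon\,e^{h(z)}\ \ \text{everywhere}\ .
\label{PL}
\ee

Let us now continue the part of the state inside the radius $R$ to complex energies,
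\be
\phi(z)=\sqrt{\frac2\pi}\int_0^R u(r)\,\frac{\sin(p\,r)}{p}\,\d r\ ,\qquad p^2=z^2-m^2\ .
\label{phi}
\ee
This is an even entire function of $z$. From $|p-z|\,|p+z|=m^2$ we get $|\Im p|\le|\Im z|+m$, hence $|\phi(z)|\,e^{-R\,|\Im z|}$ is bounded. For $E>m$,
\be
p\,\phi(\pm E)=a(p)-\beta(p)\ ,\qquad\int_0^\infty|\beta|^2\,\d p=\alpha_R^2\ ,
\label{beta}
\ee
where $\beta$ is the transform of the part of $u$ outside $R$. Since $p\,E\ge\delta^2$ for $E\ge m+\delta$, we also have
\be
\int_{m+\delta}^\infty\frac{|\beta|^2}{p^2}\,\d E\le\frac{\alpha_R^2}{\delta^2}\ .
\label{jac}
\ee

Suppose the energy is at most $K\le M$, and let $R\le2M$. By Eqs.~\eqref{beta} and~\eqref{jac}, $\|\phi\|_z\le\alpha_R/\delta$ for real $|z|\ge K+2\delta$. We can then use Eq.~\eqref{PL} with $\rho=R$ and $b=c=K+2\delta$. Since $R\sqrt{b^2-K^2}\le C$, it gives
\[
\|\phi\|_E\preceq\alpha_R\,\exp\left(R\sqrt{K^2-E^2}\right)\ ,\qquad m\le E\le K\ .
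\]
Any interval $[E_1,K]$ with $E_1\ge m$ is covered by at most $M/\delta$ windows of half-width $\delta$ centred in it, and $|p\,\phi|^2\,\d p\le M^2\,|\phi|^2\,\d E$ there. From $a=p\,\phi+\beta$, we conclude that
\be
\int_{E\ge E_1}|a|^2\,\d p\preceq\alpha_R^2\,\exp\left(2R\sqrt{K^2-E_1^2}\right)\ .
\label{one}
\ee
This estimate of Slepian type is homogeneous, so it also holds for unnormalised states.

On setting $K=M$, $E_1=E_0$ and $R=2E_0$, and using Eq.~\eqref{sandwich}, we find that every state with energy at most $M$ satisfies
\be
1-\Pbh\succeq\exp\left(-4E_0\sqrt{M^2-E_0^2}\right)\ge e^{-2M^2}\ .
\label{staticbound}
\ee
The coefficient $2$ cannot be improved. Take $m=M/\sqrt2$ and the function $p\,[\sinh(m\kappa)/\kappa]^2$ with $\kappa^2=m^2-p^2$, which is built from Kaiser's window~\cite{kaiser}. By the Paley-Wiener theorem, it describes a state supported in $r\le2m$. Its part with $p>m$, that is $E>M$, is bounded by $p\,\min\{m^2,|\kappa|^{-2}\}$ and has norm $\preceq1$. The remaining part has squared norm $\succeq e^{4m^2}$, as the range $1/M<p<2/M$ already shows. If we keep only this part and normalise it, Eq.~\eqref{sandwich} gives $1-\Pbh\preceq e^{-2M^2}$.

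\section{Exact time evolution}
\label{evo}

We consider norm-continuous solutions of Eq.~\eqref{law} with finite mean energy $\langle\hat H\rangle$, the equation being understood mode by mode. The factor $1-\Pbh$ is a real number common to all modes. It can therefore be absorbed in the time variable, a device familiar from non-local diffusion equations~\cite{chipot}. Denoting the ordinary evolution by $u_s=e^{-i\hat Hs}\,u_0$, we have
\be
u(t)=u_{\tau(t)}\ ,\qquad\tau(t)=\int_0^t\left[1-\Pbh(t')\right]\d t'\ .
\ee
In particular, $\mu$, $\nu$ and $W$ are exactly conserved, and Eq.~\eqref{law} is equivalent to
\be
\frac{\d\tau}{\d t}=q(\tau)\ ,\qquad q(s)=\int_0^\infty W(r)\,|u_s(r)|^2\,\d r\ ,
\label{ode}
\ee
with $\tau(0)=0$. The function $q$ is continuous, takes values in $[0,1]$ and is fixed by the initial state. Only its zeros require attention.

If $q(s_0)=0$, the state $u_{s_0}$ has compact support. Its transform is then analytic, hence non-zero almost everywhere, and $W>0$ for all $r>2m$. The zeros of $q$ are thus precisely the instants at which $u_s$ is supported in $r\le2m$. There is at most one of them, in agreement with Hegerfeldt's theorem~\cite{hegerfeldt}. Indeed, the functions~\eqref{phi} for $R=2m$ at two such instants, separated by $\sigma$, would obey $\phi_2=e^{-i\sigma z}\phi_1$ for $z>m$, and so everywhere. As both are even, this forces $\sigma=0$. Near a zero,
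\be
q(s)\le\|u_s-u_{s_0}\|^2=4\int\sin^2\frac{E\,(s-s_0)}{2}\,\d\mu\le2\,\langle\hat H\rangle\,|s-s_0|\ ,
\ee
so that $\int\d s/q$ diverges on both sides. A zero can therefore be neither reached nor left in a finite time. Eq.~\eqref{ode} has a unique global solution, of one of three kinds:
\begin{description}
\item[a)] if $u_0$ is supported in $r\le2m$, the state never changes and $\Pbh=1$;
\item[b)] if $u_{s_0}$ is supported in $r\le2m$ for some $s_0>0$, then $\tau\to s_0$ and the particle collapses to that frozen state, with $\Pbh\to1$;
\item[c)] in all other cases $\tau\to\infty$ and the particle disperses, with $\Pbh\to0$.
\end{description}
In cases b) and c), the solution is given by $t=\int_0^\tau\d s/q(s)$. To check the limit in case c), note that $1-q(s)\le\int_0^L|u_s|^2\,\d r+1-W(L)$ for any $L$. The integral tends to zero for $s\to\infty$, by the Riemann-Lebesgue lemma and dominated convergence if $a$ has compact support, and by density in general. We then let $L\to\infty$.

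The Gaussian $\psis\propto e^{-r^2/2\ell^2}$ of Ref.~\cite{casadio}, with $m>0$, belongs to case c), because $e^{-iEs}\,a(p)$ has branch points at $p=\pm i\,m$ for $s\ne0$. The method of stationary phase at $\vec p=0$ gives, for the freely evolved packet, $|\psis|^2=\pi^{-3/2}(m\,\ell/s)^3+\mathcal O[(1+r)^n s^{-4}]$ with some fixed $n$. All moments of $\nu$ are finite and $\tau/t\to1$, hence the decay observed numerically ends in the power law
\be
\Pbh(t)=\frac{4\,\langle\rh^3\rangle}{3\sqrt\pi}\left(\frac{m\,\ell}{t}\right)^3\left[1+o(1)\right]\ .
\ee

Case a) shows that no bound on the lifetime can follow from the mean energy. For example, $u\propto\sin(\pi r/2m)$ for $r\le2m$, and zero outside, is frozen although $\langle\hat H^2\rangle=m^2+\pi^2/4m^2$. From now on we therefore assume that the energy is at most $M$. Then $u_s$ is analytic in $r$ and cannot vanish outside a ball, so we are in case c). The lifetime~\eqref{T} is the total delay accumulated with respect to the ordinary evolution,
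\be
T=\lim_{t\to\infty}\left[t-\tau(t)\right]=\int_0^\infty\frac{1-q(s)}{q(s)}\,\d s\ .
\label{Tq}
\ee

\subsection{Short time evolution}
\label{short}

According to Eq.~\eqref{Tq}, it matters both how small $q$ becomes and for how long it stays small. Let us fix $R=2E_0$ and write $\alpha(s)>0$ for the norm of $u_s$ outside $R$. We shall show that
\be
\alpha(s_1)\,\alpha(s_2)\succeq|s_1-s_2|\,e^{-\Gamma}\qquad\text{for}\quad|s_1-s_2|\le1/M\ ,
\label{two}
\ee
where
\be
\Gamma=
\begin{cases}
4m\sqrt{2m\,(M-m)}&\text{if}\ \ m\ge5M/7\\[4pt]
\gamma\,M^2&\text{if}\ \ m<5M/7
\end{cases}
\ ,\qquad\gamma=\frac{3\sqrt6}{4}\simeq1.837\ .
\label{Gamma}
\ee
Note that $\Gamma\le\gamma\,M^2$ in both cases, the first expression reaching this value at $m=3M/4$.

We label the two times so that $\alpha(s_1)\le\alpha(s_2)$, and set
\be
\sigma=s_2-s_1\neq0\ ,\qquad x=\alpha(s_1)\ ,\qquad y=\frac{\alpha(s_2)}{|\sigma|}\ge x\ .
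\ee
The claim is $x\,y\succeq e^{-\Gamma}$, and we may assume $x\le1/2$, since it is otherwise obvious. Let $a$ be the amplitude at $s_1$, and let $\phi_j$ and $\beta_j$ be defined by Eqs.~\eqref{phi} and~\eqref{beta} at $s_j$. Then
\be
p\,\phi_1(\pm E)=a-\beta_1\ ,\qquad p\,\phi_2(\pm E)=e^{-i\sigma E}\,a-\beta_2\ .
\ee
We introduce the entire functions
\be
F(z)=\frac{e^{i\sigma z}\,\phi_1(z)-\phi_2(z)}{\sigma}\ ,\qquad
G(z)=\frac{F(z)-F(-z)}{2\,i}=\frac{\sin(\sigma z)}{\sigma}\,\phi_1(z)\ .
\ee
Both are bounded by a multiple of $e^{\rho\,|\Im z|}$, with $\rho=R+|\sigma|$.

The absence of negative frequencies makes $a$ cancel from $F(-E)$, and the bound on the energy removes it from $F(E)$ above $M$:
\be
\begin{aligned}
\sigma\,p\,F(-E)&=\beta_2-e^{-i\sigma E}\,\beta_1&&\text{for}\ \ E>m\ ,\\
\sigma\,p\,F(E)&=\beta_2-e^{i\sigma E}\,\beta_1&&\text{for}\ \ E>M\ .
\end{aligned}
\ee
By Eq.~\eqref{jac}, we have $\|F\|_z\le2y/\delta$ on the slits with $c=m+2\delta$ and $b=M+2\delta$. Eq.~\eqref{PL} then gives $\|F\|_z\le(2y/\delta)\,e^{h(z)}$ everywhere. On the imaginary axis $h(-z)=h(\bar z)=h(z)$, and therefore
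\be
\|G\|_z\le\frac{2\,y}{\delta}\,e^{h(z)}\qquad\text{for}\quad\Re z=0\ .
\label{Gim}
\ee
For $E\ge M+\delta$ we instead have $|G(\pm E)|^2\,\d E\le(E/p)\,|\beta_1|^2\,\d p$, where $E/p\le1+M/\delta\le\delta^{-2}$. Hence
\be
\|G\|_z\le\frac{x}{\delta}\qquad\text{for real}\ \ |z|\ge b\ .
\label{Gre}
\ee

These two bounds can be combined in the right half-plane cut along $[b,\infty)$. In this domain $h$ is harmonic, and so is
\be
\omega(z)=\frac2\pi\,\Re\arcsin\frac zb\ ,
\ee
which is bounded, vanishes on the imaginary axis and equals one on the cut. The function
\[
\ln\|G\|_z-h-\omega\,\ln x-(1-\omega)\,\ln y-\ln(2/\delta)
\]
is subharmonic and bounded above. It is non-positive on the boundary by Eqs.~\eqref{Gim} and~\eqref{Gre}, hence everywhere. A second estimate follows from Eq.~\eqref{Gre} alone, on using Eq.~\eqref{PL} with $c=b$. For $0<E<b$, we thus obtain
\be
\|G\|_E\le\frac2\delta\,x^{\omega(E)}\,y^{1-\omega(E)}\,e^{h(E)}\ ,\qquad
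\|G\|_E\le\frac x\delta\,e^{h_0(E)}\ ,
\label{Gup}
\ee
where $h_0(E)=\rho\sqrt{b^2-E^2}$.

On the other hand, $G$ cannot be small at all energies above the median. On $E_0\le E\le M$, the norm of $p\,\phi_1=a-\beta_1$ is at least $1/\sqrt2-1/2>1/5$. Since $|\sigma|\,E\le1$ in this range,
\[
|p\,\phi_1|^2\,\d p\le E^2\,|\phi_1|^2\,\d E\le2\,|G|^2\,\d E\ .
\]
Covering the range with at most $M/\delta$ windows, we find one value $E\in[E_0,M]$ for which $\|G\|_E^2\ge\delta/(50\,M)$. At this energy, Eq.~\eqref{Gup} yields
\be
x^{\omega}\,y^{1-\omega}\succeq e^{-h}\ ,\qquad x\succeq e^{-h_0}\ .
\label{pair}
\ee
Moreover, $\rho\le2E+1/M$ and $m\le E$. With $\xi=E/b$, and recalling $\delta=M^{-3}$, we get
\be
h\le2E\sqrt{(M-E)(E+m)}+C\le M^2\,g(\xi)+C'\ ,\qquad h_0\le M^2\,g_0(\xi)+C\ ,
\label{hg}
\ee
where $C'$ is another numerical constant and
\be
g(\xi)=2\,\xi\sqrt{2\,\xi\,(1-\xi)}\ \le\ g_0(\xi)=2\,\xi\sqrt{1-\xi^2}\ \le\ 1\ .
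\ee
The function $g$ increases up to its maximum $g(3/4)=\gamma/2$.

Suppose first that $\xi\ge1/\sqrt2$, so that $\omega\ge1/2$. Since $x\le y$,
\be
x\,y\ge\left(x^\omega\,y^{1-\omega}\right)^2\succeq e^{-2h}\succeq e^{-\gamma M^2}\ .
\label{caseA}
\ee
For $m\ge5M/7$ and $M\ge4$ this is the only possibility, because $\xi\ge5M/(7\,b)>1/\sqrt2$. In that case $E^2(M-E)(E+m)$ decreases on $[m,M]$: its logarithmic derivative is decreasing, and starts from $5/(2m)-1/(M-m)\le0$. The first bound in Eq.~\eqref{hg} then gives $2h\le4m\sqrt{2m\,(M-m)}+2C$, and Eq.~\eqref{two} follows for these masses.

Suppose next that $\xi<1/\sqrt2$, and let $\theta=(1-2\omega)/(1-\omega)$, which lies in $(0,1)$ and decreases with $\xi$. From Eqs.~\eqref{pair} and~\eqref{hg},
\be
x\,y=x^\theta\left(x^\omega\,y^{1-\omega}\right)^{2-\theta}\succeq e^{-B\,M^2}\ ,\qquad B=(2-\theta)\,g+\theta\,g_0\ .
\ee
The quantity $B$ does not decrease with $\theta$, $g$ or $g_0$, and both $g$ and $g_0$ increase in this range of $\xi$. From $\sin(\pi/5)<3/5$ and $\sin(3\pi/13)<2/3$, we see that $\omega\ge2/5$ for $\xi\ge3/5$ and $\omega\ge6/13$ for $\xi\ge2/3$. This gives the following upper bounds:
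\[
\begin{array}{c|cccc}
&\theta&g&g_0&B\\ \hline
0<\xi\le3/5&1&0.84&0.96&1.80\\
3/5\le\xi\le2/3&1/3&8/9&1&1.82\\
2/3\le\xi<1/\sqrt2&1/7&0.911&1&1.835
\end{array}
\]
In all three ranges $B<\gamma$. Together with Eq.~\eqref{caseA}, this completes the proof of Eq.~\eqref{two}.

\subsection{Long time evolution}
\label{long}

We now divide the half-line $s\ge0$ into intervals of length $1/(8M)$, and estimate their contributions to Eq.~\eqref{Tq}. Let $\eta\succeq e^{-\Gamma}$ be the coefficient of $|s_1-s_2|$ in Eq.~\eqref{two}, and let $\alpha$ take its minimum $\alpha_1$ on a given interval $I$ at $s_1$. Then $\alpha(s)\ge\max\{\alpha_1,\,\eta\,|s-s_1|/\alpha_1\}$ on $I$. Since $q\ge\alpha^2/2$ by Eq.~\eqref{sandwich},
\be
\int_I\frac{\d s}{q}\le4\int_0^\infty\min\left\{\frac1{\alpha_1^2},\frac{\alpha_1^2}{\eta^2\,\sigma^2}\right\}\d\sigma=\frac8\eta\ .
\label{oneint}
\ee
The depth $\alpha_1$ of the minimum has dropped out, because a deeper minimum is necessarily narrower.

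It remains to count the intervals that matter, for which we use a smoothing estimate of Kato's type~\cite{kato}. Plancherel's theorem in $s$ and the bound $\sin^2(p\,r)\le p\,r$ give
\be
\int_{-\infty}^\infty|u_s(r)|^2\,\d s=4\int|a|^2\,\sin^2(p\,r)\,\frac Ep\,\d p\le4\,M\,r\ .
\ee
As $W=1$ for $r>2M$, it follows that
\be
\int_0^\infty(1-q)\,\d s\le\int_0^{2M}4\,M\,r\,\d r=8\,M^3\ .
\label{dwell}
\ee
Furthermore, $|\d q/\d s|\le2\,\|\hat Hu_s\|\le2M$. If $q<1/2$ somewhere in an interval, then $q<3/4$ throughout it, and the interval contributes at least $1/(32M)$ to Eq.~\eqref{dwell}. There are hence at most $256\,M^4$ such intervals. On all the others $(1-q)/q\le2\,(1-q)$. Every state with energy at most $M$ therefore has a lifetime
\be
T\le16\,M^3+\frac{2048\,M^4}{\eta}\preceq e^{\Gamma}\le e^{\gamma M^2}\ .
\label{upper}
\ee

\subsection{Longest-lived states}
\label{best}

The slits that appeared in Section~\ref{short} suggest how to saturate this bound. Let us fix the ratio $0<m/M<1$, take $M$ large, and define the entire function
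\be
f(z)=\frac{\sinh(\rho\,\kappa)}{\kappa}\ ,\qquad\kappa^2=(M-z)(z+m)\ ,\qquad\rho=2m-\frac1M\ ,
\ee
which has exponential type $\rho$. On the half-lines $z\le-m$ and $z\ge M$, we have $|f|\le\min\{\rho,1/d\}$, where $d$ is the distance from the end point. The integral of $f^2$ over both half-lines is thus at most $4\rho$. We take the unnormalised initial state
\be
a(p)=\frac pE\,f(E)\quad\text{for}\ \ E<M\ ,\qquad a(p)=0\quad\text{for}\ \ E>M\ ,
\label{state}
\ee
for which $\int w\,\d\mu$ is finite, and compare its ordinary evolution with
\be
\chi_s(p)=p\,\frac{f(E)\,e^{-iEs}-f(-E)\,e^{iEs}}{E}\ .
\ee
The fraction is an even entire function of $E$. Hence $\chi_s$ is an odd entire function of $p$, of type at most $\rho+|s|$, and it is square integrable on the real axis. By the Paley-Wiener theorem, it describes a state supported in $r\le2m$ for all $|s|\le1/M$.

The difference $e^{-iEs}a-\chi_s$ involves only the values of $f$ on the two half-lines. Using $(p/E)^2\,\d p\le\d E$, we get
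\be
\left\|e^{-iEs}\,a-\chi_s\right\|^2\le8\,\rho\ .
\label{err}
\ee
The norm of $a$ is instead exponentially large. For $m+\delta\le E\le m+2\delta$, one has $p/E\ge\delta/M$, $\kappa\le M$ and $\rho\,\kappa\ge2m\sqrt{2m\,(M-m)}-C$, so that
\be
\|a\|^2=\int_m^M\frac pE\,f^2\,\d E\succeq\exp\left[4m\sqrt{2m\,(M-m)}\right]\ .
\label{norm}
\ee
After normalising, Eqs.~\eqref{sandwich} and~\eqref{err} give $q(s)\le\varepsilon\equiv8\rho/\|a\|^2$ for $|s|\le1/M$. Eq.~\eqref{ode} then shows that
\be
\Pbh(t)\ge1-\varepsilon\qquad\text{for all}\quad0\le t\le\frac1{M\,\varepsilon}\ ,
\label{plateau}
\ee
and $T\ge(1-\varepsilon)/(M\varepsilon)$.

Let $T_{\max}(m,M)$ be the supremum of the lifetime over all states of mass $m$ with energy at most $M$. On comparing Eqs.~\eqref{norm} and~\eqref{plateau} with Eq.~\eqref{upper}, we obtain
\be
\ln T_{\max}(m,M)=4m\sqrt{2m\,(M-m)}+\mathcal O(\ln M)\qquad\text{for fixed}\quad\frac57\le\frac mM<1\ .
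\label{sharp}
\ee
For $m=3M/4$ the leading term equals $\gamma M^2$. Since Eq.~\eqref{upper} holds uniformly in $m$, this proves Eq.~\eqref{main}.

The exponent does not depend on our having defined the lifetime as a mean. The total time during which $\Pbh\ge1/2$ is at most $2T$, while the states~\eqref{state} keep $\Pbh$ exponentially close to one throughout the interval~\eqref{plateau}. Note also that $\gamma<2$. The states that saturate the static bound~\eqref{staticbound} thus last much less than the time $1/(1-\Pbh)$ one might guess from their initial probability.

Lighter particles can also be exponentially long-lived. For $M/2\le m\le5M/7$, the exponent in Eq.~\eqref{norm} is at least $\sqrt2\,M^2$. For $0\le m\le M/2$, we repeat the construction with $\kappa^2=(M-z)(z-M/2)$ and $\rho=M-1/M$, and restrict $a$ to $M/2<E<M$. Now $W=0$ for $r\le M$, which is where $\chi_s$ is supported. Eq.~\eqref{err} still holds, with the half-lines $z\le M/2$ and $z\ge M$, and the energies near $3M/4$ give $\|a\|^2\succeq e^{M^2/2}$. Hence
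\be
e^{M^2/2}\preceq T_{\max}(m,M)\preceq e^{\gamma M^2}\qquad\text{for}\quad0\le m\le5M/7\ .
\label{light}
\ee

\subsection{Many particles}

Composite sources were left open in Ref.~\cite{casadio}. Let us consider $N\ge2$ free particles of any masses $m_j$, each in an $s$-wave, in an arbitrary and possibly entangled state with total energy $E=\sum_jE_j\le M$. In the spirit of Ref.~\cite{bec}, we take $\Pbh$ to be the probability that all of them lie inside $\rh$, where $\rh$ is distributed like $2E$ according to Born's rule. Eq.~\eqref{law} is solved by the same change of time, with $q(s)=1-\Pbh[u_s]$. If $E_0$ is a median of the total energy, then $q\ge\frac12\,{\rm Prob}(r_j>2E_0)$ for each $j$.

At least one particle always carries an energy no larger than $E/N$. For some $j$, the event $\{E\ge E_0,\ E_j\le E/N\}$ therefore has probability at least $1/(2N)$. Fix the momenta of the other particles, and let $E'$ be their total energy. Particle $j$ then has energy at most $K=M-E'$, and the event requires $E_j\ge E_1\equiv\max\{m_j,E_0-E'\}$. If the event is possible at all, then $\bar E=E_1+E'$ satisfies $E_0\le\bar E\le M$ and $E_1\le\bar E/N$. For $R=2E_0$, the exponent in Eq.~\eqref{one} is
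\[
4E_0\sqrt{(M-\bar E)(M-\bar E+2E_1)}\le\gamma_N\,M^2\ ,
\]
where
\be
\gamma_N=\max_{0\le\xi\le1}4\,\xi\sqrt{(1-\xi)\left(1-\xi+\frac{2\,\xi}N\right)}\ .
\ee
Integrating Eq.~\eqref{one} over the other momenta, we find $q(s)\succeq N^{-1}e^{-\gamma_NM^2}$ for all $s$. Eq.~\eqref{dwell} also remains valid, since $1-q\le{\rm Prob}(r_j<2M)$ and the other particles contribute only a phase at fixed momenta. Eq.~\eqref{Tq} finally yields
\be
T\preceq N\,e^{\gamma_NM^2}\ .
\ee
The coefficient $\gamma_N$ decreases from $\gamma_2=8/(3\sqrt3)\simeq1.54$ to $1$ for $N\to\infty$. Provided $N$ grows at most like a power of $M$, as in condensate models with $N\sim M^2$, no such system lives as long as the best single particle for large $M$.

\section{Conclusions}
\label{conc}

We have solved the evolution law of Ref.~\cite{casadio} for all spherical states of a free particle with finite mean energy. Such a state is frozen, collapses to a frozen state, or disperses. If the energy is at most $M$, it always disperses, but this can take a time far longer than the Hawking scale $M^3$. The longest lifetime is given by Eq.~\eqref{main}, whose leading term is $3\sqrt6/(16\pi)$ times the Bekenstein-Hawking entropy $4\pi M^2$. Its coefficient is fixed by the two-time inequality~\eqref{two}, which involves only the ordinary linear evolution and can be read as a quantitative form of Hegerfeldt's theorem for a massive particle.

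Some questions remain open within the model. For $m<5M/7$ we have only the bracket~\eqref{light}, although this does not affect Eq.~\eqref{main}. We have not determined the powers of $M$ that multiply the exponentials, and we do not claim that the coefficients $\gamma_N$ are optimal.

These results are statements about Eq.~\eqref{law}, which is a phenomenological proposal with a flat-space Hamiltonian and no Hawking radiation. They also expose a feature that a more fundamental derivation would have to explain or remove. The quantity $M$ is a ceiling on the spectrum, and cannot be replaced by the mean energy. The longest-lived states have most of their weight just above $E=m$, and owe their lifetime to exponentially small components that extend up to $M$. The stability of a black hole in this framework is thus very sensitive to the high-energy tail of its source, and it would be interesting to see whether this survives the inclusion of interactions and of the emitted radiation.

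\end{document}
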